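\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\m}{\Lambda}
\newcommand{\x}{\mathscr{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ha}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\D}{{\rm D}}
\newcommand{\md}{\mbox{-}{\rm mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\id}{inj.dim}
\DeclareMathOperator{\gl}{gl.dim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
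\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monic representations of arbitrary algebras]
{Monic representations of arbitrary algebras: \\ RSS equivalences, Frobenius
subcategories \\ and Auslander-Reiten sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras, and $\x$ an additive subcategory of
$A$-mod. We show that a Ringel-Schmidmeier-Simson (RSS) equivalence
$\mon(B,\x)\cong\epi(B,\x)$ always exists, and that it is unique if $\x$ is
extension-closed. Uniqueness for all $A$ and $\x$ holds only when $B$ is semisimple; for
a chain and $\x=(A/\fa)$-mod, the RSS equivalences are classified by a group of outer
automorphisms. This answers two questions of Zhang and Xiong. For extension-closed $\x$
and every $B$, the category $\mon(B,\x)$ is Frobenius exactly when $\x$ is. For $B$ given
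by any bound quiver, we determine all resolving $\x$ for which $\mon(B,\x)$ is
functorially finite, and all pairs $(A,B)$ for which $\mon(B,A)$ has Auslander-Reiten
sequences.
\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} We fix a field $k$ and two nonzero finite-dimensional $k$-algebras $A$ and
$B$, and put $\m=A\otimes B$, where $\otimes=\otimes_k$. Modules are finite-dimensional
left modules unless we say otherwise, functors are $k$-linear, and subcategories are full
and isomorphism-closed. The letter $\x$ stands for an additive subcategory of $A$-mod. We
write $\D=\Hom_k(-,k)$, $\mathcal P(B)$ for the category of projective $B$-modules, and
$\N_B=\D B\otimes_B-$ for the Nakayama functor.

\subsection{} Suppose first that $B=kQ/I$, with $Q$ acyclic and $I$ monomial. P. Zhang
and B.-L. Xiong [ZX] study the categories ${\rm smon}(Q,I,\x)$ and ${\rm sepi}(Q,I,\x)$ of
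separated monic and separated epic representations, which extend the categories of
submodules and of chains considered by C. M. Ringel and M. Schmidmeier [RS] and by
D. Simson [S]. They construct an RSS equivalence between the two categories when $\x$ is
extension-closed ([ZX, Thm. 7.2]), and a combinatorial one for every $\x$ when $Q$ is a
chain ([ZX, Thm. 7.5]). They leave open whether an RSS equivalence is unique, and whether
their two constructions agree. They also show that ${\rm smon}(Q,I,-)$ preserves and
reflects the Frobenius property ([ZX, Cor. 5.2]), and give a sufficient condition for
functorial finiteness and for Auslander-Reiten sequences ([ZX, Thm. 3.4]).

Our aim is to find the true range of these theorems. We use the homological approach of
W. Hu, X.-H. Luo, B.-L. Xiong and G. Zhou [HLXZ], which makes sense for every $B$. With
$S$ running over the simple $B$-modules, put
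\begin{align*}
\mon(B,\x)&=\{X\in\m\md \mid {}_BX \text{ is projective, and } \D S\otimes_BX\in\x
\text{ for all } S\},\\
\epi(B,\x)&=\{Y\in\m\md \mid {}_BY \text{ is injective, and } \Hom_B(S,Y)\in\x
\text{ for all } S\}.
\end{align*}
For $(Q,I)$ as above these are ${\rm smon}(Q,I,\x)$ and ${\rm sepi}(Q,I,\x)$, by
[ZX, Thms. 2.6 and 2.6$'$]. We abbreviate $\mon(B,A\md)$ to $\mon(B,A)$.

\subsection{} An RSS equivalence $\mon(B,\x)\cong\epi(B,\x)$ exists for all $B$ and all
$\x$. It is unique if $\x$ is extension-closed, or contains $A$ or $\D A$; but for each
non-semisimple $B$ there are $A$ and $\x$ for which it is not unique (Theorem \ref{rss}).
It follows that the two constructions of [ZX] agree (Corollary \ref{agree}). For the chain
with $n$ vertices and $\x=(A/\fa)$-mod, we classify all RSS equivalences by a subgroup of
$\Out(A/\fa^n)$ (Theorem \ref{chain}).

The existence proof is short. The functor is the one used in [ZX, Thm. 7.2], and viewing
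it as a Nakayama functor relative to $B$ is an idea of S. Kvamme [Kv] and of N. Gao,
J. K\"ulshammer, S. Kvamme and C. Psaroudakis [GKKP]. For RSS equivalences in a different
setting, that of triangular matrix algebras, see [XZZ].

\subsection{} For every $B$ and every extension-closed $\x$, the category $\mon(B,\x)$ is
Frobenius if and only if $\x$ is (Theorem \ref{frob}). Besides [ZX], the earlier cases
include $B=k\mathbb A_2$, due to X.-W. Chen [C], and that of the Gorenstein-projective
$A$-modules [HLXZ]. The filtration on which the proof in [ZX] rests is not available when
$Q$ has oriented cycles.

\subsection{} In contrast, Auslander-Reiten theory does not extend to all $B$. Let
$B=kQ/I$ for an arbitrary finite quiver and an arbitrary admissible ideal. For resolving
$\x$, the category $\mon(B,\x)$ is functorially finite if and only if $\x$ is
contravariantly finite and either $\gl B<\infty$ or every module in $\x$ has finite
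projective dimension (Theorem \ref{ff}). Sufficiency was known for acyclic monomial
$(Q,I)$ by X.-H. Luo and S. Zhu [LZ1, Thm. A], who improved [ZX, Thm. 3.4]; for $\x=A$-mod
and $\gl B<\infty$ it follows from [HLXZ, Lemma 3.2].

Auslander-Reiten sequences can exist without functorial finiteness. We prove (Theorem
\ref{ar}) that $\mon(B,A)$ has them if and only if one of the following holds:
\begin{itemize}
\item $\gl A<\infty$ or $\gl B<\infty$;
\item $B$ is Gorenstein, every simple $A$-module of infinite injective dimension has an
injective projective cover, and every simple $A$-module of infinite projective dimension
has a projective injective envelope.
\end{itemize}

Two things are not settled here. We have no criterion for uniqueness that applies to each
individual $\x$, and the criterion for Auslander-Reiten sequences is proved only for
$\x=A$-mod.

\subsection{} A $\m$-module is a vector space with commuting actions of $A$ and $B$. For
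$M\in A$-mod, $Y\in\m$-mod and $i\ge0$, induction and coinduction give
\begin{equation}\label{adj}
\Ext^i_\m(M\otimes B,Y)\cong\Ext^i_A(M,Y),\qquad
\Ext^i_\m(Y,M\otimes\D B)\cong\Ext^i_A(Y,M).
\end{equation}
Let $\mu_Y\colon Y\otimes B\to Y$, $y\otimes b\mapsto by$, be the counit of the first
adjunction. On the domain, $A$ acts through $Y$ and $B$ acts through $B$. Every $\m$-map
$M\otimes B\to Y$ factors through $\mu_Y$.

A subcategory is {\it resolving} if it contains the projective modules and is closed under
extensions, direct summands and kernels of epimorphisms. Extension-closed subcategories
carry the inherited exact structure.

\begin{lem}\label{basic}
Let $\x$ be extension-closed, and $X\in\mon(B,\x)$.

$(1)$ $\mon(B,\x)$ is extension-closed, and it is resolving if $\x$ is.

$(2)$ $V\otimes_BX\in\x$ for every right $B$-module $V$. In particular ${}_AX\in\x$.

$(3)$ $\Ker\mu_X\in\mon(B,\x)$.

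\noindent If $B$ is semisimple, $(2)$ and $(3)$ hold for every additive $\x$.
\end{lem}

\begin{proof}
An exact sequence ending in a $B$-projective module splits over $B$, so it remains exact
under $\D S\otimes_B-$. This gives (1). For (2), use a composition series of $V$, or a
decomposition into simple modules if $B$ is semisimple. Finally $\Ker\mu_X$ is
$B$-projective, and $\D S\otimes_B\Ker\mu_X$ is the kernel of
$\D S\otimes X\to\D S\otimes_BX$. This kernel is $V\otimes_BX$ for
$V=\Ker(\D S\otimes B\to\D S)$, so (3) follows from (2).
\end{proof}

\section{\bf Ringel-Schmidmeier-Simson equivalences}

Put $\M=\mon(B,\x)$, and let $\T\subseteq\M$ consist of the modules $M\otimes P$ with
$M\in\x$ and $P\in\mathcal P(B)$. The functor $\N_B$ acts on $\m$-mod, and
$\N_B(M\otimes P)=M\otimes\N_BP$.

\begin{defn}[{[ZX, Def. 7.1]}]
An equivalence $F\colon\M\to\epi(B,\x)$ is an {\it RSS equivalence} if there are
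isomorphisms $F(M\otimes P)\cong M\otimes\N_BP$, natural in $M\in\x$ and
$P\in\mathcal P(B)$.
\end{defn}

Since $\Hom_\m(M\otimes P,M'\otimes P')=\Hom_A(M,M')\otimes\Hom_B(P,P')$, the condition
says that $F|_\T\cong\N_B|_\T$. Uniqueness will always mean uniqueness up to natural
isomorphism.

\subsection{Existence and uniqueness}

\begin{thm}\label{rss}
$(1)$ For all $A$, $B$ and $\x$, the functor $\N_B\colon\mon(B,\x)\to\epi(B,\x)$ is an
RSS equivalence.

$(2)$ It is the only one in each of the following cases: {\rm (a)} $\x$ is
extension-closed; {\rm (b)} $A\in\x$; {\rm (c)} $\D A\in\x$.

$(3)$ Given $B$, uniqueness holds for all $A$ and all $\x$ if and only if $B$ is
semisimple.
\end{thm}

\begin{proof}
(1) The functors $\N_B$ and $\Hom_B(\D B,-)$ are inverse equivalences between projective
and injective $B$-modules. The unit and the counit are natural, hence $A$-linear on
$\m$-modules. So we get an equivalence between $B$-projective and $B$-injective
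$\m$-modules. If ${}_BX$ is projective, there are $A$-isomorphisms
$$\Hom_B(S,\D B\otimes_BX)\cong\Hom_B(S,\D B)\otimes_BX\cong\D S\otimes_BX.$$
Thus $X\in\mon(B,\x)$ if and only if $\N_BX\in\epi(B,\x)$, and (1) follows.

We note two consequences. First, $\D$ takes $\epi(B,\x)$ onto $\mon(B^{op},\D\x)$, so
there is a duality
\begin{equation}\label{dual}
(-)^*=\Hom_B(-,B)\cong\D\N_B\colon\ \mon(B,\x)\longrightarrow\mon(B^{op},\D\x).
\end{equation}
It sends $M\otimes P$ to $\D M\otimes\Hom_B(P,B)$. It and its inverse preserve short exact
sequences, because these split over $B$. Second, the RSS equivalences are the functors
$\N_BH$, where $H$ is an autoequivalence of $\M$ with $H|_\T\cong{\rm Id}$. We say that
such an $H$ {\it fixes} $\T$.

\smallskip
(2) In cases (a) and (b) we claim that $\T$ is dense in $\M$: for $X,Y\in\M$, every
natural transformation $\phi\colon\Hom_\m(-,X)|_\T\to\Hom_\m(-,Y)|_\T$ is induced by a
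unique map $X\to Y$.

There is an exact sequence $T_1\xrightarrow{d}T_0\xrightarrow{\varepsilon}X\to0$ with
$T_0,T_1\in\T$ such that, for each $g\colon T\to X$ with $T\in\T$, the map $gp$ factors
through $\varepsilon$ for some epimorphism $p\colon T'\to T$ in $\T$. In case (a), use
Lemma \ref{basic}: take $\varepsilon=\mu_X$, $T_1=(\Ker\mu_X)\otimes B$, and $T'$ of the
form $M\otimes B$. In case (b), take $T_0$, $T_1$ and $T'$ free over $\m$. Now
$\phi(\varepsilon)d=\phi(\varepsilon d)=0$, so $\phi(\varepsilon)=f\varepsilon$ for a
unique $f\colon X\to Y$. If $gp=\varepsilon h$, then
$\phi(g)p=\phi(\varepsilon)h=fgp$. Hence $\phi(g)=fg$, as claimed.

Let $H$ fix $\T$. The bijections
$$\Hom_\m(T,X)\cong\Hom_\m(HT,HX)\cong\Hom_\m(T,HX)$$
are natural in $T\in\T$ and $X\in\M$. By the claim they come from isomorphisms
$X\cong HX$, natural in $X$. So $H\cong{\rm Id}$. Case (c) is turned into case (b) by the
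duality \eqref{dual}.

\smallskip
(3) If $B$ is semisimple, the proof of case (a) applies, by the last assertion of Lemma
\ref{basic}. Otherwise choose $0\ne b\in\rad B$ with $b^2=0$. Let $A=k[x,y]/(x,y)^2$, and
let $\x$ consist of the semisimple $A$-modules. Twisting the $A$-action by
$\sigma\in{\rm GL}_2(k)\subseteq{\rm Aut}(A)$ is an autoequivalence of $\M$ which fixes
$\T$. Let $X={}_BB$, with $x$ acting as right multiplication by $b$ and $y$ acting as
zero. Both act as zero on $\D S\otimes_BX$, so $X\in\M$. The annihilator of $X$ in $A$ is
$ky$, and each line in $\rad A$ is the annihilator of some twist of $X$. We obtain
pairwise non-isomorphic RSS equivalences indexed by $\mathbb P^1(k)$.
\end{proof}

\begin{cor}\label{agree}
Let $Q$ be a chain and $I$ an admissible ideal. For every $\x$, the combinatorial
equivalence of {\rm [ZX, Thm. 7.5]} is isomorphic to $\N_{kQ/I}$. In particular, it agrees
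with that of {\rm [ZX, Thm. 7.2]} when $\x$ is extension-closed.
\end{cor}

\begin{proof}
It is the restriction of an RSS equivalence defined on ${\rm smon}(Q,I,A)$, to which
Theorem \ref{rss}(2) applies.
\end{proof}

\subsection{All RSS equivalences for a chain}
Let $\Out$ denote the group of $k$-algebra automorphisms modulo inner automorphisms.

\begin{thm}\label{chain}
Let $Q=(n\to\cdots\to1)$, let $\fa$ be an ideal of $A$, and $\x=(A/\fa)\md$. The
isomorphism classes of RSS equivalences ${\rm smon}(Q,0,\x)\cong{\rm sepi}(Q,0,\x)$ are in
bijection with the subgroup of $\Out(A/\fa^n)$ formed by the classes of the automorphisms
which are congruent to the identity modulo $\fa$.
\end{thm}

\begin{proof}
An object of $\M$ is a chain of $A$-modules
$X_1\supseteq\cdots\supseteq X_n\supseteq X_{n+1}=0$ with $\fa X_j\subseteq X_{j+1}$. A
morphism is an $A$-map on $X_1$ which respects the chains. The object $M\otimes P(i)$ has
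$M$ in the positions $j\le i$ and $0$ elsewhere. As $\fa^nX_1=0$, we may assume
$\fa^n=0$. Define $G\in\M$ by $G_1=A$ and $G_j=\fa^{j-1}$. Then
$$\Hom_\m(G,X)=X_1,\qquad \Hom_\m(X,M\otimes P(n))=\Hom_A(X_1,M)\quad(X\in\M,\ M\in\x).$$

Twisting by an automorphism $\sigma\equiv{\rm id}\pmod\fa$ is an autoequivalence of $\M$
fixing $\T$. By Yoneda's lemma, the natural $k$-linear endomorphisms of $X\mapsto X_1$ are
the multiplications by elements of $A$, and these respect the chains. So two twists are
isomorphic exactly when the automorphisms differ by an inner one. It remains to show that
every $H$ fixing $\T$ is such a twist.

\smallskip
{\bf Step 1.} {\it $HG\cong G$.} Put $G'=HG$. Naturally in $M\in\x$ we have
$$\Hom_A(G'_1,M)\cong\Hom_\m(G,M\otimes P(n))\cong M,$$
so $G'_1/\fa G'_1\cong A/\fa$. As $\fa$ is nilpotent, $G'_1$ is cyclic. A generator
defines $u\colon G\to G'$ with $u_1$ surjective. Since
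$$\dim A=\dim\End_\m(G')\le\dim\End_A(G'_1)\le\dim G'_1,$$
the map $u_1$ is bijective. The same argument for $H^{-1}$ gives
$\dim(H^{-1}G)_1=\dim A$. Therefore $\Hom_\m(G',G)\cong\Hom_\m(G,H^{-1}G)$ has dimension
$\dim A$, and is the whole of $\Hom_A(G'_1,G_1)$. It contains $u_1^{-1}$, so $u$ is an
isomorphism.

\smallskip
{\bf Step 2.} The rule $g\mapsto H(g)u$ gives natural bijections
$t_X\colon X_1\to(HX)_1$. They satisfy $t_X(ax)=\sigma(a)t_X(x)$, where $\sigma$ is the
automorphism of $A=\End_\m(G)^{op}$ induced by $H$ and $u$. On the objects
$M\otimes P(n)$, composing $t$ with the given isomorphism $H|_\T\cong{\rm Id}$ yields an
automorphism of the forgetful functor on $(A/\fa)$-mod. This is multiplication by a unit
of $A/\fa$, which lifts to a unit $c$ of $A$. Then $ca\equiv\sigma(a)c\pmod\fa$. Replacing
$t$ by $c^{-1}t$, we may assume $\sigma\equiv{\rm id}\pmod\fa$.

\smallskip
{\bf Step 3.} {\it $t_X(X_j)=(HX)_j$.} For $Y\in\M$ we have
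$\Hom_\m((A/\fa)\otimes P(j),Y)=\{y\in Y_j\mid\fa y=0\}$, which vanishes only if $Y_j=0$.
Hence $Y_j=0$ if and only if $(HY)_j=0$. Moreover $X_j$ is the intersection of the kernels
of $f_1$, over all $f\colon X\to Y$ in $\M$ with $Y_j=0$: take for $Y$ the chain induced
on $X_1/X_j$. The assertion follows from the naturality of $t$.

Thus $t$ identifies $H$ with the twist by $\sigma^{-1}$.
\end{proof}

\begin{exm}
If $A$ is local with residue field $k$, $\fa=\rad A$ and $\fa^n=0$, the group in Theorem
\ref{chain} is all of $\Out(A)$. For $A=k[x]/(x^2)$ and $n=2$ it is $k^\times$. So for
$|k|>2$ uniqueness already fails inside the submodule category of the dual numbers.
\end{exm}

\section{\bf Frobenius subcategories}

An exact category is {\it Frobenius} if it has enough projective and enough injective
objects, and the two classes coincide.

\begin{thm}\label{frob}
Let $B$ be arbitrary and $\x$ extension-closed. Then $\M=\mon(B,\x)$ has enough projective
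objects, has enough injective objects, or is Frobenius, if and only if $\x$ has the same
property.
\end{thm}

We first identify the projective and the injective objects.

\begin{lem}\label{proj}
$(1)$ For $M\in\x$, the module $M\otimes B$ is projective in $\M$ if and only if $M$ is
projective in $\x$.

$(2)$ If $Z$ is projective in $\M$, then ${}_AZ$ is projective in $\x$, and $Z$ is a
direct summand of $Z\otimes B$.

$(3)$ $M\otimes B$ is injective in $\M$ if and only if $M$ is injective in $\x$. Each
injective object of $\M$ is a direct summand of such a module.
\end{lem}

\begin{proof}
(1) follows from \eqref{adj}, since ${}_AY\in\x$ for $Y\in\M$, and each $L\in\x$ is an
$A$-summand of $L\otimes B\in\M$.

(2) By Lemma \ref{basic}(3), $\mu_Z$ splits. So the functor $\Ext^1_\m(Z,-)$ on $\m$-mod
is a direct summand of $\Ext^1_A(Z,-)$, and takes $A$-split epimorphisms to surjections.
For $L\in\x$, an epimorphism $B^r\to\D B$ gives an $A$-split epimorphism
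$L\otimes B^r\to L\otimes\D B$. Hence $\Ext^1_A(Z,L)\cong\Ext^1_\m(Z,L\otimes\D B)$ is a
quotient of $\Ext^1_\m(Z,L\otimes B^r)=0$.

(3) Apply (1) and (2) to $\mon(B^{op},\D\x)$, and use \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Suppose $\x$ has enough projective objects. For $X\in\M$, take an exact sequence
$0\to M'\to M\to{}_AX\to0$ in $\x$ with $M$ projective in $\x$. The kernel of
$M\otimes B\to X\otimes B\to X$ is an extension of $\Ker\mu_X$ by $M'\otimes B$, so it
lies in $\M$. Thus $\M$ has enough projective objects.

Conversely, let $M\in\x$, and let $0\to K\to Z\to M\otimes B\to0$ be exact in $\M$ with
$Z$ projective in $\M$. Compose with an $A$-linear projection $M\otimes B\to M$. The kernel
of $Z\to M$ is an extension of $M^{\dim B-1}$ by ${}_AK$, so it lies in $\x$; and ${}_AZ$
is projective in $\x$ by Lemma \ref{proj}(2).

The assertion on injective objects follows by \eqref{dual}. Finally, by Lemma \ref{proj},
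the projective and the injective objects coincide in $\M$ if and only if they do in $\x$.
\end{proof}

\begin{exm}
Let $A=k[x]/(x^2)$ and $B=k[y]/(y^2)$. The module $\m/(x-y)$ lies in $\mon(B,A)$, but has
no filtration with factors $M\otimes P$: it has dimension $2$ and $x$ acts nontrivially.
So the filtration of [ZX, Thm. 4.1] does not exist here, although Theorems \ref{rss} and
\ref{frob} apply.
\end{exm}

\section{\bf Functorial finiteness}

From now on $B=kQ/I$, where $Q$ is any finite quiver and $I$ is any admissible ideal. Over
an algebraically closed field this covers all algebras up to Morita equivalence. Put
$\bar A=A/\rad A$, $\bar B=B/\rad B$, and $\tp Y=\bar B\otimes_BY$. The simple
$\m$-modules are the $S\otimes S(i)$, with $S$ a simple $A$-module and $S(i)$ the simple
$B$-module at a vertex $i$.

\begin{thm}\label{ff}
Let $\x$ be resolving. The following are equivalent.

{\rm (i)} $\mon(B,\x)$ is contravariantly finite in $\m\md$.

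{\rm (ii)} $\x$ is contravariantly finite in $A\md$, and either $\gl B<\infty$ or every
module in $\x$ has finite projective dimension.

\noindent In this case $\mon(B,\x)$ is functorially finite and has Auslander-Reiten
sequences. In particular, $\mon(B,A)$ is functorially finite if and only if
$\gl A<\infty$ or $\gl B<\infty$.
\end{thm}

\subsection{} For a resolving subcategory $\mathcal C$ of a module category, let
$\mathcal C^\perp=\{K\mid\Ext^i(\mathcal C,K)=0\ \text{for all}\ i\ge1\}$. We use these
facts from [AR, \S\S1, 3].
\begin{itemize}
\item[(F1)] $Y$ has a right $\mathcal C$-approximation if and only if there is an exact
sequence $0\to K\to Z\to Y\to0$ with $Z\in\mathcal C$ and $K\in\mathcal C^\perp$. The
class of such $Y$ is closed under extensions and direct summands.
\item[(F2)] If $\mathcal C$ is contravariantly finite, each $M\in\mathcal C$ embeds in a
module in $\mathcal C\cap\mathcal C^\perp$ with cokernel in $\mathcal C$. Also, $M$ is a
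summand of a module filtered by the minimal right $\mathcal C$-approximations of the
simple modules.
\end{itemize}

In Lemma \ref{thick} and Proposition \ref{obs}, $\x$ is resolving and contravariantly
finite, $\M=\mon(B,\x)$, and $\ha$ is the class of $\m$-modules having a right
$\M$-approximation.

\begin{lem}\label{thick}
$(1)$ $L\otimes N\in\M^\perp$ for all $L\in\x^\perp$ and $N\in B\md$.

$(2)$ $\M^\perp\subseteq\ha$.

$(3)$ If two terms of a short exact sequence lie in $\ha$, so does the third.
\end{lem}

\begin{proof}
(1) We may assume $N=S(i)$. A $\m$-projective resolution of $Z\in\M$ splits over $B$, so
$\D S(i)\otimes_B-$ takes it to an $A$-projective resolution. By adjunction,
$\Ext^j_\m(Z,L\otimes S(i))\cong\Ext^j_A(\D S(i)\otimes_BZ,L)=0$ for $j\ge1$.

(2) By (F2), Theorem \ref{frob} and Lemma \ref{proj}(3), each $Z\in\M$ fits into an exact
sequence
\begin{equation}\label{hull}
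0\to Z\to W\otimes B\to Z'\to0,\qquad W\in\x\cap\x^\perp,\quad Z'\in\M.
\end{equation}
Let $K\in\M^\perp$, and let $M\to{}_AK$ be a right $\x$-approximation. Any map $Z\to K$
extends to $W\otimes B$. By \eqref{adj} it then factors through the induced map
$M\otimes B\to K$, which is therefore a right $\M$-approximation.

(3) Let $\Omega$ denote the syzygy. From an exact sequence $0\to Y_1\to Y_2\to Y_3\to0$ we
obtain, by pulling back twice, exact sequences
$$0\to\Omega Y_3\to Y_1\oplus P\to Y_2\to0,\qquad
0\to\Omega Y_2\to\Omega Y_3\oplus P'\to Y_1\oplus P\to0,$$
with $P$ and $P'$ projective. By (F1) it is thus enough to show that $Y\in\ha$ if and only
if $\Omega Y\in\ha$.

If $Y\in\ha$, form the second of these sequences for the sequence $0\to K\to Z\to Y\to0$
of (F1). As $\Omega Z\in\M$ and $K\in\ha$, we get $\Omega Y\in\ha$.

The converse is the pushout argument of [AB]. Take $0\to K\to Z\to\Omega Y\to0$ as in
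(F1), and embed $Z$ as in \eqref{hull}. Then $K'=(W\otimes B)/K$ lies in $\M^\perp$ by
(1), and contains $\Omega Y$ with quotient $Z'$. Let $P\to Y$ be the projective cover, and
$E$ the pushout of $K'\leftarrow\Omega Y\to P$. The exact sequence $0\to P\to E\to Z'\to0$
gives $E\in\M$, and $0\to K'\to E\to Y\to0$ gives $Y\in\ha$.
\end{proof}

\subsection{} We will produce objects of $\M$ as cocycles of complexes. Write $Z^pC$ for
the $p$-th cocycles of a complex $C$.

\begin{lem}\label{cyc}
Let $C$ be a complex of $B$-projective $\m$-modules, of any dimension. Suppose that, as a
complex of $B$-modules, $C$ is homotopy equivalent to a complex vanishing in positive
degrees. Then $Z^0C$ is $B$-projective, and $\tp Z^0C=Z^0(\tp C)$.
\end{lem}

\begin{proof}
The identity of $C^1$ equals $d^0h+h'd^1$ for some $B$-maps $h$ and $h'$. Hence
$d^0=d^0hd^0$, and $Z^0C$ is the image of the idempotent $1-hd^0$. These identities
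persist under $\tp$.
\end{proof}

\begin{prop}\label{obs}
Let $U,M\in\x$ with $\Ext^p_A(U,M)\ne0$ for infinitely many $p$, and let $N$ be a
$B$-module with $\pd N=\infty$. Then $M\otimes N\notin\ha$.
\end{prop}

\begin{proof}
By (F2) there is a coresolution $M\to W^\bullet$ with all $W^q\in\x\cap\x^\perp$ and all
cocycles in $\x$. Let $P_\bullet\to N$ be the minimal projective resolution. Fix $n$, and
let $P_{\le n}$ be the subcomplex $P_n\to\cdots\to P_0$. Let $C$ be the total complex of
$W^\bullet\otimes P_{\le n}$, with $W^q\otimes P_p$ in degree $q-p$. The chain map
$M\otimes P_{\le n}\to C$ is a homotopy equivalence over $B$, so Lemma \ref{cyc} applies
to $Z_n=Z^0C$. The differentials of $\tp P_\bullet$ vanish, whence
$$\tp C=\bigoplus_{p\le n}W^\bullet[p]\otimes\tp P_p,\qquad
\tp Z_n=\bigoplus_{p\le n}Z^pW^\bullet\otimes\tp P_p.$$
In particular $Z_n\in\M$. The composite
$$g_n\colon Z_n\longrightarrow C\cong M\otimes P_{\le n}\longrightarrow M\otimes N$$
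in the derived category of $\m$ is a morphism between modules, hence a $\m$-map.

Consider the functor $\Phi=\Hom_{\mathcal D(A)}(U,\bar B\otimes^{\mathbf L}_B-)$. On $C$
and on $B$-projective modules the derived tensor product is given by $\tp$. Since
$W^q\in\x^\perp$, the map
$$\Phi(Z_n)=\bigoplus_{p\le n}\Hom_A(U,Z^pW^\bullet)\otimes\tp P_p\longrightarrow
\Phi(C)=\bigoplus_{p\le n}\Ext^p_A(U,M)\otimes\tp P_p$$
is surjective. The map $\Phi(C)\to\Phi(M\otimes N)$ is injective, because
$M\otimes\tp P_{\le n}$ is a direct summand of the complex $M\otimes\tp P_\bullet$. As all
$P_p$ are nonzero, the rank of $\Phi(g_n)$ tends to infinity with $n$.

If $Z\to M\otimes N$ were a right $\M$-approximation, every $g_n$ would factor through
$Z$. These ranks would then be bounded by $\dim\Phi(Z)=\dim\Hom_A(U,\tp Z)<\infty$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}]
(i)$\Rightarrow$(ii). For $L\in A$-mod, take a right $\M$-approximation
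$Z\to L\otimes B$. By \eqref{adj} and Lemma \ref{basic}(2), its composite with a
projection $L\otimes B\to L$ is a right $\x$-approximation. So $\x$ is contravariantly
finite. Suppose that $\gl B=\infty$, and that $\pd U=\infty$ for some $U\in\x$. Take
$0\to K\to M\to\bar A\to0$ with $M\in\x$ and $K\in\x^\perp$. Then
$\Ext^p_A(U,M)\cong\Ext^p_A(U,\bar A)\ne0$ for all $p\ge1$. By Proposition \ref{obs},
$M\otimes\bar B\notin\ha$, contrary to (i).

(ii)$\Rightarrow$(i). It suffices to show that each simple module $S\otimes S(i)$ lies in
$\ha$. We use Lemma \ref{thick} repeatedly. Suppose $\gl B<\infty$, and take
$0\to L\to M\to S\to0$ with $M\in\x$ and $L\in\x^\perp$. Then $L\otimes S(i)\in\ha$. Also
$M\otimes S(i)\in\ha$, as it has a finite resolution by modules $M\otimes P\in\M$. Hence
$S\otimes S(i)\in\ha$.

Suppose instead that all modules in $\x$ have finite projective dimension. By (F2) these
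dimensions are bounded. A sufficiently high cosyzygy of $S$ then lies in $\x^\perp$, so
$S$ has a finite coresolution by modules in $\x^\perp$. Tensoring it with $S(i)$ gives
$S\otimes S(i)\in\ha$.

Finally, contravariantly finite resolving subcategories are covariantly finite [KS], and
functorially finite extension-closed subcategories have Auslander-Reiten sequences
[AS, Thm. 2.4].
\end{proof}

\section{\bf Auslander-Reiten sequences}

We keep $B=kQ/I$, and now take $\x=A$-mod, so $\M=\mon(B,A)$. The projective objects of
$\M$ are the projective $\m$-modules. We say that $\M$ has {\it right Auslander-Reiten
sequences} if each indecomposable non-projective object is the end term of an almost split
sequence in $\M$. The left version is dual, and {\it having Auslander-Reiten sequences}
means both. For a simple $A$-module $S$, let $P(S)$ and $I(S)$ be its projective cover and
its injective envelope.

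\begin{thm}\label{ar}
If $\gl A<\infty$ or $\gl B<\infty$, then $\mon(B,A)$ has Auslander-Reiten sequences.
Suppose that both global dimensions are infinite.

$(1)$ $\mon(B,A)$ has right Auslander-Reiten sequences if and only if
$\pd{}_B(\D B)<\infty$, and $P(S)$ is injective for every simple $A$-module $S$ with
$\id S=\infty$.

$(2)$ $\mon(B,A)$ has left Auslander-Reiten sequences if and only if
$\id{}_BB<\infty$, and $I(S)$ is projective for every simple $A$-module $S$ with
$\pd S=\infty$.
\end{thm}

\subsection{} The proof needs two preparations. The first is a form of the criterion of
M. Kleiner [Kl] and of S. Liu, P. Ng and C. Paquette [LNP]; we include the argument. Let
$\tau$ be the Auslander-Reiten translation of $\m$-mod.

\begin{lem}\label{tau}
An indecomposable non-projective $X\in\M$ is the end term of an almost split sequence in
$\M$ if and only if $\tau X\in\ha$.
\end{lem}

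\begin{proof}
Suppose $\tau X\in\ha$, and take $0\to K\to Z\to\tau X\to0$ as in (F1). Then
$\Ext^1_\m(-,Z)\cong\Ext^1_\m(-,\tau X)$ on $\M$. So the class of the almost split sequence
of $\m$-mod ending in $X$ lifts to an extension $0\to Z\to E\to X\to0$ in $\M$. It is
non-split, and it splits after pullback along any non-retraction $Y\to X$ in $\M$. Thus
$E\to X$ is right almost split in $\M$, and its right minimal version gives an almost
split sequence.

Conversely, let $\eta\in\Ext^1_\m(X,Z)$ be almost split in $\M$. For $Y\in\M$ and
$0\ne\xi\in\Ext^1_\m(X,Y)$, the epimorphism of $\xi$ factors through that of $\eta$. Hence
\begin{equation}\label{soc}
h_*\xi=\eta\quad\text{for some } h\colon Y\to Z.
\end{equation}
We use the Auslander-Reiten formula
$\overline{\Hom}_\m(Y,\tau X)\cong\D\Ext^1_\m(X,Y)$, natural in $Y$, where the bar means
modulo maps factoring through injective modules [ARS]. Choose $g\colon Z\to\tau X$
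corresponding to a linear form $\lambda$ with $\lambda(\eta)\ne0$. Then $gh$ corresponds
to $\xi\mapsto\lambda(h_*\xi)$. By \eqref{soc} no nonzero $\xi$ is killed by all these
forms. So every map $Y\to\tau X$ has the form $gh$ modulo maps factoring through an
injective module. The latter all factor through one map $J\to\tau X$ with $J$ injective,
and $J\in\ha$ by Lemma \ref{thick}(2). Adding to $g$ the composite of $J\to\tau X$ with a
right $\M$-approximation of $J$, we get a right $\M$-approximation of $\tau X$.
\end{proof}

The second is a sufficient condition for the existence of an approximation. Its proof
passes through infinite-dimensional modules.

\begin{prop}\label{suff}
Let $Y$ be a $\m$-module with $\Ext^p_A(\bar A,\Tor^B_p(\bar B,Y))=0$ for all large $p$.
Then $Y\in\ha$.
\end{prop}

\begin{proof}
Let $R_\bullet\to Y$ be a resolution by finitely generated free $\m$-modules, and
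$\mathbf A\to A$ the bar resolution, with $\mathbf A_q=A^{\otimes(q+2)}$. Form the complex
of $\m$-modules
$$E=\Hom^\bullet_A(\mathbf A,R_\bullet),\qquad
E^j=\prod_{q-p=j}\Hom_A(\mathbf A_q,R_p),$$
on which $A$ acts through the right action on $\mathbf A$, and $B$ acts through
$R_\bullet$. Each factor is a finite direct sum of copies of $W=\D A\otimes B$. As $W$ is
finite-dimensional, each $E^j$ is a direct sum of copies of $W$.

The functor $\Hom_\m(W,-)$ identifies the summands of direct sums of copies of $W$ with
the projective modules, of any dimension, over the finite-dimensional algebra
$\End_\m(W)^{op}$. A complex of such modules is the direct sum of a minimal complex and a
contractible one. So $E=E'\oplus E''$, where $E''$ is contractible, the terms of $E'$ are
direct sums of modules $I(S)\otimes P(i)$, and no component of a differential of $E'$
between two such summands is invertible.

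\smallskip
{\bf Step 1.} {\it $E'^0$ is finite-dimensional.} The functor
$\Psi=\Hom_A(\bar A,\tp(-))$ commutes with direct sums, and is nonzero on each
$I(S)\otimes P(i)$. It kills the non-isomorphisms between such modules. Indeed, a map not
killed by $\Psi$ preserves the vertex $i$ and induces an isomorphism on $\tp$, so it is
invertible by Nakayama's lemma. Hence $\Psi(E'^0)=H^0\Psi(E')=H^0\Psi(E)$, and we must show
that this space is finite-dimensional.

Put $C=\tp R_\bullet$, and let $F=\mathbf A\otimes_A\bar A$, a projective resolution of
$\bar A$. Since $\tp$ commutes with products,
$$\Psi(E)\cong\Hom^\bullet_A(F,C)\cong\D(\D C\otimes_AF).$$
The complex $\D C$ lies in degrees $\ge0$ and is the union of its canonical truncations.
Their successive quotients are quasi-isomorphic to the modules $\D\Tor^B_p(\bar B,Y)$,
placed in degree $p$. The functor $-\otimes_AF$ is exact on complexes, and preserves
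quasi-isomorphisms and unions. Therefore
$$\dim H^0(\D C\otimes_AF)\le\sum_{p\ge0}\dim\Tor^A_p(\D\Tor^B_p(\bar B,Y),\bar A)
=\sum_{p\ge0}\dim\Ext^p_A(\bar A,\Tor^B_p(\bar B,Y)),$$
which is finite by hypothesis.

\smallskip
{\bf Step 2.} {\it $Z=Z^0E'$ lies in $\M$.} It is finite-dimensional by Step 1. The
augmentation $\mathbf A\to A$ is a homotopy equivalence of complexes of left $A$-modules.
So $E$, and hence $E'$, is homotopy equivalent to $R_\bullet$ over $B$. Now apply Lemma
\ref{cyc}.

\smallskip
{\bf Step 3.} For $X\in\M$, the complex $\mathbf A\otimes_AX$ is a $\m$-projective
resolution of $X$, because ${}_BX$ is projective. Thus we have a surjection
$$\Hom_\m(X,Z)\twoheadrightarrow H^0\Hom_\m(X,E')\cong
H^0\Hom^\bullet_\m(\mathbf A\otimes_AX,R_\bullet)\cong\Hom_\m(X,Y),$$
natural in $X\in\M$. By Yoneda's lemma it is induced by a map $Z\to Y$, which is a right
$\M$-approximation.
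\end{proof}

\begin{proof}[Proof of Theorem \ref{ar}]
The first assertion is part of Theorem \ref{ff}, and (2) follows from (1) by the duality
\eqref{dual}. We prove (1). Note that $\N_\m=\N_A\N_B$, so that
$\N_\m(M\otimes N)=\N_AM\otimes\N_BN$. A minimal projective presentation
$P_1\to P_0\to X\to0$ gives the exact sequence
\begin{equation}\label{nak}
0\to\tau X\to\N_\m P_1\to\N_\m P_0\to\N_\m X\to0.
\end{equation}

{\bf Sufficiency.} Choose an idempotent $e\in A$ such that $Ae$ is injective and every
indecomposable projective-injective $A$-module is isomorphic to a summand of $Ae$. By
hypothesis, the simple modules killed by $e$ have finite injective dimension. So there is
$d$ with $\id L\le d$ for all $A$-modules $L$ with $eL=0$.

Let $X\in\M$. We have $e\N_\m(-)=\D(Ae)\otimes_A\N_B(-)$, where $\D(Ae)$ is a projective
right $A$-module. The sequence $0\to\Omega^2X\to P_1\to P_0\to X\to0$ splits over $B$, so
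it remains exact under this functor. Comparing with \eqref{nak}, we find
$$e\,\tau X\cong\D(Ae)\otimes_A\N_B(\Omega^2X).$$
This is an injective $B$-module, since $\Omega^2X$ is $B$-projective. Hence
$e\Tor^B_p(\bar B,\tau X)=0$ for $p>\pd{}_B(\D B)$. If also $p>d$, then
$\Ext^p_A(\bar A,\Tor^B_p(\bar B,\tau X))=0$. Proposition \ref{suff} gives
$\tau X\in\ha$, and Lemma \ref{tau} applies.

\smallskip
{\bf Necessity.} By Lemma \ref{tau}, $\tau X\in\ha$ for all $X\in\M$. Injective modules
lie in $\ha$, so \eqref{nak} and Lemma \ref{thick}(3) give $\N_\m X\in\ha$. As $\N_\m$ is
right exact, the same lemma shows that
\begin{equation}\label{ker}
\Ker\N_\m(f)\in\ha\quad\text{for every morphism $f$ in $\M$ whose cokernel lies in $\M$.}
\end{equation}
Let $S$ be a simple $A$-module with $\id S=\infty$; one exists because $\gl A=\infty$. By
Proposition \ref{obs} with $U=\bar A$,
\begin{equation}\label{fin}
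S\otimes N\in\ha\ \Longrightarrow\ \pd{}_BN<\infty.
\end{equation}

Choose a map $v$ between projective $A$-modules with $\Ker\N_A(v)\cong S$, using an
injective copresentation of $S$. Applying \eqref{ker} to $v\otimes1_B$ gives
$S\otimes\D B\in\ha$. So $\pd{}_B(\D B)<\infty$ by \eqref{fin}.

Suppose that $P=P(S)$ is not injective, and let $0\to P\xrightarrow{u}E\to P'\to0$ be the
almost split sequence of $A$-mod starting in $P$. A map $P\to A$ factors through $u$
exactly when it is not a split monomorphism, that is, when its image lies in $\rad A$. So
the cokernel of $\Hom_A(u,A)$ is $\D S$, and $\Ker\N_A(u)\cong S$. Choose a map
$w\colon Q_1\to Q_0$ between projective $B$-modules with $\Ker\N_B(w)\cong\bar B$, and put
$$f=\binom{u\otimes1}{1\otimes w}\colon\ P\otimes Q_1\longrightarrow
(E\otimes Q_1)\oplus(P\otimes Q_0).$$
The cokernel of $f$ is an extension of $P'\otimes Q_1$ by $P\otimes Q_0$, so it lies in
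$\M$. Moreover
$$\Ker\N_\m(f)=(\Ker\N_A(u)\otimes\N_BQ_1)\cap(\N_AP\otimes\Ker\N_B(w))\cong
S\otimes\bar B.$$
Now \eqref{ker} and \eqref{fin} give $\gl B<\infty$, a contradiction. Hence $P(S)$ is
injective.
\end{proof}

\begin{rem}
In [AS] one also asks for right almost split maps ending in the projective objects. For an
indecomposable projective $\m$-module $P$, such a map in $\M$ amounts to a right
$\M$-approximation of $\rad P$. By Lemma \ref{thick}(3), they all exist exactly when $\M$
is contravariantly finite. So in that stronger sense the criterion is the one of Theorem
\ref{ff}: $\gl A<\infty$ or $\gl B<\infty$.
\end{rem}

\subsection{} We end with some examples.

\begin{exm}
(1) Let $A$ be selfinjective and not semisimple. Then $\mon(B,A)$ has Auslander-Reiten
sequences if and only if $B$ is Gorenstein, and is functorially finite if and only if
$\gl B<\infty$. For $A=k[x]/(x^2)$ the objects are the differential projective
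$B$-modules, and the first statement parallels D. Happel's criterion [H] for
Auslander-Reiten triangles among perfect complexes.

(2) Let $B=k[y]/(y^2)$ and $A=k[x]/(x^2)\otimes k\mathbb A_2$. Both simple $A$-modules
have infinite injective and projective dimension, and $A$ is not selfinjective. So
$\mon(B,A)$ has neither right nor left Auslander-Reiten sequences, although $A$, $B$ and
$\m$ are Gorenstein.

(3) The condition on $A$ in Theorem \ref{ar} is weaker than selfinjectivity, even for
connected $A$ of infinite global dimension. Let $A$ be the cyclic Nakayama algebra whose
indecomposable projective modules have composition series
$$(0,1,2),\quad(1,2,3),\quad(2,3,0,1),\quad(3,0,1,2),$$
read from the top. Only $S_0$ has a non-injective projective cover or a non-projective
injective envelope, and $\pd S_0=\id S_0=3$. On the other hand $\Omega^2S_2\cong S_2$.
Thus $\mon(B,A)$ has Auslander-Reiten sequences exactly when $B$ is Gorenstein.
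\end{exm}

\begin{exm}
Luo and Zhu [LZ2, \S1.2] raise the problem whether the monomorphism category of a
Hom-finite Krull-Schmidt exact category with almost split sequences again has them, when
enough projective or injective objects are not assumed. It need not. Let $A$ be the
Kronecker algebra, $\x$ the additive closure of a homogeneous tube with modules
$R=R[1]\subset R[2]\subset\cdots$, and $Q=(2\to1)$. The object $X=(R\subseteq R)$ of
${\rm smon}(Q,0,\x)$ satisfies $\Ext^1_\m(X,Y)=\Ext^1_A(R,Y_2)$, so it is not projective.
Suppose that $\eta\in\Ext^1_\m(X,Z)$ were almost split. The argument for \eqref{soc},
applied to $Y=(R\subseteq R[m])$, gives a map $Y\to Z$ which is nonzero on $R$. The
induced map $R[m]\to Z_1$ is then injective, since $R[m]$ is uniserial in the tube. This
is impossible for large $m$.
\end{exm}

\end{document}
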